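# Optimal convergence of contact interactions for two trapped particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the levels of two particles in a harmonic-oscillator trap can converge when their interaction is represented, in a truncated oscillator basis, by contact terms with at most $2K$ derivatives. With the derivative terms treated in perturbation theory, we prove renormalizability at every order and find an error that falls with the cutoff as $\Lambda^{-(K+1)}$. For every $K\ge2$ we then construct real, energy-independent interactions whose exact diagonalization gives an error $\Lambda^{-(4K-3)}$, and we prove that no Hermitian interaction with $2K$ derivatives does better. Any nonzero scattering length and a small range are allowed. The method also proves the formulas conjectured by Beck, Bazak and Barnea for the Wigner bound at arbitrary order.

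## I. INTRODUCTION

Two atoms held on one site of an optical lattice near a Feshbach resonance have a scattering length $a_2$ far larger than the range $R$ of their interaction. So do two nucleons. Effective field theory (EFT) describes both systems by a delta function and its derivatives [1]. In a harmonic-oscillator (HO) trap, the number of shells kept in a calculation supplies an ultraviolet cutoff $\Lambda$. Shells are expensive, so it matters how quickly the error decreases with $\Lambda$.

Stetcu, Rotureau, Barrett and van Kolck [2] formulated this EFT for two trapped particles. They diagonalized the leading-order (LO) term and added terms with two and four derivatives in perturbation theory. They recovered the spectrum of Busch *et al.* [3] with its range corrections, and showed numerically that each order speeds up convergence. They also found that exact diagonalization at next-to-leading order (NLO) gave worse results. The method was extended to three and four fermions in Ref. [4].

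In this paper we find the best convergence that a given number of derivatives permits. With at most $2K$ derivatives the error behaves as $\Lambda^{-\nu}$, with the following exponents $\nu$.

| $K$ | 0 | 1 | 2 | 3 | 4 | general |
|---|---|---|---|---|---|---|
| Scheme of Ref. [2] (rate derived here) | 1 | 2 | 3 | 4 | 5 | $K+1$ |
| One tuned operator per order [5] | 1 | 3 | 5 | 7 | 9 | $2K+1$ |
| **Optimal (this work)** | 1 | 3 | 5 | **9** | **13** | $\max(2K+1,\,4K-3)$ |

The closest earlier approach is lattice improvement [5,6]. There, $K+1$ couplings are tuned numerically to $K+1$ levels in a box, and the exponent $2K+1$ is observed for the first few $K$. This is the best rate known to us at fixed derivative order. It would be the limit if operators that vanish on shell could always be dropped, as is customary in the two-body problem [2,7–9]. We show that these operators are redundant in perturbation theory, but that on iteration they allow $2K-1$ levels to be fitted.

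The interactions of Refs. [10,11] reproduce every two-body level of the model space. They take all those levels as input and are not of fixed derivative order, so they answer a different question.

Our construction uses several known ideas: the algebraic solution of polynomial potentials [12], the reconstruction of a finite block from spectral data as in $J$-matrix inverse scattering [13], the embedding of one symmetric matrix in another [14], and the classical description of linear spaces on an intersection of two quadrics [15].

Section II sets up the formalism. Section III derives the optimal rate and discusses unitarity and finite range. We conclude in Sec. IV. The longer proofs are in Appendices A–C.

## II. GENERAL CONSIDERATIONS

We consider $S$-wave relative motion with reduced mass $\mu$, trap frequency $\omega$ and HO length $b=1/\sqrt{\mu\omega}$. We assume that $k\cot\delta_0=-1/a_2+r_2k^2/2+\dots$ is analytic in $k^2$ for $|k|R<1$, with

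$$|k\cot\delta_0+1/a_2|\le R|k|^2 .\tag{1}$$

The ratio $b/a_2$ is any fixed real number, and $R=0$ is the pseudopotential. Write the energy as $(2x+3/2)\omega$, so that $k^2b^2=4x+3$. As in Ref. [2], the exact levels $x_n$ are the zeros of

$$\Phi(x)=-\pi\frac{\Gamma(-x)}{\Gamma(-x-\frac12)}-\frac{\pi b}{2}\,k\cot\delta_0 .\tag{2}$$

With $w_n=\Gamma(n+\frac32)/n!$, the partial-fraction expansion of the beta function gives

$$-\pi\frac{\Gamma(-x)}{\Gamma(-x-\frac12)}=\sum_{n=0}^\infty w_n\left[\frac1{n-x}-\frac1{n+\frac12}\right].\tag{3}$$

For $R=0$ there is therefore one simple zero $x_0<0$ and one simple zero $x_n$ in each interval $(n-1,n)$. Each zero persists for small $R/b$. All limits below are taken at fixed $K$ and fixed level index.

The model space consists of the HO functions $\phi_n$ with $n\le N$, and $\Lambda b=\sqrt{4N+3}$. An *interaction of order $K$* is

$$V(p',p)=\sum_{i+j\le K}C_{ij}\,p'^{2i}p^{2j},\tag{4}$$

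with a Hermitian, energy-independent matrix $C$ that may depend on $N$ in any way. This is the $S$-wave part of the most general contact potential with at most $2K$ derivatives.

The radial equation gives $(-b^2\nabla^2)^i\phi_n(0)=\mathsf p_i(n)\phi_n(0)$, where $\mathsf p_0=1$ and $\mathsf p_{i+1}=(4n+3)\mathsf p_i+2i(2i+1)\mathsf p_{i-1}$. Thus $\mathsf p_i$ is a polynomial of degree $i$. Also, $\phi_n(0)^2\propto w_n$.

Let $\sigma$ be the measure with weight $N^{-3/2}w_n$ at $s=n/N$, for $0\le n\le N$. The Hamiltonian, with eigenvalue $t=x/N$, then acts on $L^2(\sigma)$ as

$$H\psi(s)=s\,\psi(s)+\int v(s,s')\,\psi(s')\,d\sigma(s').\tag{5}$$

Interactions of order $K$ correspond one-to-one to Hermitian polynomial kernels $v$ of total degree at most $K$.

Define $G(t)=\int d\sigma(s)/(s-t)$. Equation (3) implies

$$G(x/N)=\mathcal R_N(x/N)+N^{-1/2}\Phi(x),\tag{6}$$

$$\sqrt N\,\mathcal R_N(x/N)=\frac{2\Gamma(N+\frac32)}{N!}+\frac{\pi b}2k\cot\delta_0-\sum_{n>N}\frac{w_n\,(x+\frac12)}{(n+\frac12)(n-x)} .\tag{7}$$

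We write $\Delta_n$ for the calculated value of level $n$ minus $x_n$.

### A. Renormalization in perturbation theory

In the scheme of Ref. [2], $V=V^{(0)}+V^{(1)}+\dots$, where $V^{(k)}$ combines the operators $(p^2+p'^2)^j$ with $j\le k$. The term $V^{(0)}$ is diagonalized, and $V^{(k)}$ counts as order $k$ in perturbation theory. We fix its $k+1$ couplings by requiring that the series, summed through order $k$, give $x_0,\dots,x_k$. Appendix A proves the following.

**Result 1.** *Let $\epsilon=N^{-1/2}+R/b$. For every $K$ and small enough $\epsilon$, the fits through order $K$ have a unique solution, and $\Delta_n=O(\epsilon^{K+1})$. Adding other operators with at most $2k$ derivatives to $V^{(k)}$ changes no level after the fit. At unitarity ($b/a_2=R=0$) the power is exact: there is no sequence of cutoffs along which all $\Delta_n$ are $o(\epsilon^{K+1})$.*

### B. Renormalization with exact diagonalization

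The spectrum depends nonlinearly on the $C_{ij}$. We now show that the couplings enter only through one polynomial, in terms of which fitting is linear. Throughout, we set

$$L=\max(K+1,\;2K-1).\tag{8}$$

Let $e_j$ be the orthonormal polynomials of $\sigma$, with leading coefficients $\ell_j>0$. We use their standard properties [16], in particular the interlacing of their zeros and the recurrence

$$t\,e_j=\beta_je_{j+1}+\alpha_je_j+\beta_{j-1}e_{j-1},\qquad \beta_j=\ell_j/\ell_{j+1}.\tag{9}$$

For $j\ge1$ the same recurrence holds for

$$f_j(t)=\int\frac{e_j(s)-e_j(t)}{s-t}\,d\sigma(s),\qquad g_j(t)=\int\frac{e_j(s)}{s-t}\,d\sigma(s)=Ge_j+f_j .$$

At large $t$, $g_j\sim-t^{-j-1}/\ell_j$. The Wronskian $[y,z]=\beta_j(y_jz_{j+1}-y_{j+1}z_j)$ of two solutions is independent of $j$, and $[e,f]=1$.

In the basis $e_j$ the noninteracting Hamiltonian $H_0$ is tridiagonal. An interaction has order $K$ exactly when $V_{ij}=0$ for $i+j>K$. Let $J$ and $A=J+V$ be the blocks $0\le i,j\le K$ of $H_0$ and $H$. Let $A'$ be $A$ without its last row and column. Define a polynomial solution $u$ of the recurrence by

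$$u_{K+1}=\ell_{K+1}\det(t-A),\qquad u_K=\ell_K\det(t-A').\tag{10}$$

Then $u_j=Ue_j+Qf_j$, with real polynomials $U=[u,f]$ and $Q=[e,u]$.

Eliminating the states $j>K$ adds the same term $\beta_Kg_{K+1}/g_K$ to $A_{KK}$ and to $J_{KK}$. Hence

$$D(t)\equiv\det\left[1+(H_0-t)^{-1}V\right]=\frac{[g,u]}{[g,e]}=U-QG .$$

Since $D\to1$ at infinity, $U$ is fixed by $Q$:

$$U(t)=1-\int\frac{Q(s)-Q(t)}{s-t}\,d\sigma(s),\qquad D(t)=1-\int\frac{Q(s)}{s-t}\,d\sigma(s).\tag{11}$$

Away from the HO levels, the eigenvalues are the zeros of $D$.

Hermiticity restricts $Q=\sum_jq_jt^j$. By Cramer's rule,

$$m(t)\equiv[(t-A)^{-1}]_{KK}=\frac{u_K}{\beta_Ku_{K+1}},$$

and the same relation holds between $J$ and $e$. Subtracting the two gives

$$Q=\beta_K^2\,e_{K+1}u_{K+1}\sum_{k\ge1}\frac{(J^k)_{KK}-(A^k)_{KK}}{t^{k+1}} .$$

The term $k=1$ vanishes for $K\ge1$, so $\deg Q\le K$ for $K=0,1$. For $K\ge2$ the numerator of the term $k=2$ is $-|V_{0K}|^2$. In all cases, therefore,

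$$\deg Q\le L,\qquad q_L\le0 .\tag{12}$$

We also need to recover real couplings from a given $Q$. For $K\le2$, take $v=v_{00}+v_{01}(s+s')+v_{11}ss'$. Put $m_i=\int s^id\sigma$ and $\delta=v_{00}v_{11}-v_{01}^2$. Evaluating $D$ as a $2\times2$ determinant gives

$$-Q=v_{00}+2v_{01}t+v_{11}t^2+\delta\,(m_1-m_0t).$$

For $K=0$ this is always solvable. For $K=1$ it reduces to $(1+m_0v_{01})^2=1-m_0q_1$. For $K=2$ it reduces to $\delta=q_2(q_0+m_1\delta)-(m_0\delta-q_1)^2/4$. Real solutions thus exist if

$$m_0q_1<1\quad(K=1),\qquad 4q_0q_2>q_1^2\quad(K=2).\tag{13}$$

For higher orders, Appendix B constructs the couplings under the following conditions.

**Realization criterion.** *Let $K\ge3$ and $d=\lceil K/2\rceil$. Let $Q$ be real of degree $2K-1$, with negative leading coefficient. Set $u_j=Ue_j+Qf_j$, with $U$ from Eq. (11). Suppose that*

*(i) $Q>0$ at and to the left of the largest zero of $e_{K+1}$;*

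*(ii) $u_{d-1}>0$ at and to the right of the largest zero of $e_{d-1}$.*

*Then a real interaction of order $K$ generates $Q$.*

### C. Large-cutoff limit

By the large-cutoff limit we mean $N\to\infty$ with $R\Lambda\to0$. The moments of $\sigma$ then tend to those of $s^{1/2}ds$ on $[0,1]$. By Eqs. (1) and (7), uniformly on compact subsets of $|t|<1$,

$$\mathcal R_N(t)\to\mathcal R(t)=\sum_{k\ge0}\frac{t^k}{\frac12-k}=2-2\sqrt t\,\operatorname{artanh}\sqrt t .\tag{14}$$

Put $\mathcal E=U-Q\mathcal R_N$. Equation (6) gives

$$D(x/N)=\mathcal E(x/N)-N^{-1/2}\,Q(x/N)\,\Phi(x).\tag{15}$$

Level $i$ is thus reproduced when $\mathcal E(x_i/N)=0$. At fixed $Q$, Eqs. (11) and (14) give

$$\mathcal E(t)\to1-\sum_{k\ge0}M(\tfrac12-k)\,t^k,\qquad M(z)=\sum_j\frac{q_j}{z+j}.\tag{16}$$

The conditions that $\mathcal E$ vanish at $h$ distinct points can be written as the vanishing of its first $h$ divided differences. When the points tend to zero, divided differences tend to Taylor coefficients. The linear equations for the $q_j$ therefore converge to

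$$M(\tfrac12-k)=\delta_{k0},\qquad k=0,\dots,h-1.\tag{17}$$

To solve them, let $(z)_j$ be the rising factorial, put $c_j=(\frac12)_j/j!$, and define

$$\mathcal P_n(t)=\sum_{j=0}^nc_jc_{n-j}t^j=\frac1\pi\int_0^\pi(\cos^2\theta+t\sin^2\theta)^n\,d\theta .\tag{18}$$

Comparing residues shows that the function $M$ belonging to $\mathcal P_n$ is

$$M_n(z)=\frac{(z+\frac12)_n}{(z)_{n+1}} .\tag{19}$$

It is positive at $z=\frac12$ and vanishes at $z=\frac12-k$ for $1\le k\le n$.

## III. RESULTS

### A. The optimal rate

**Result 2.** *Fix $K$, and let $N$ be sufficiently large and $R\Lambda$ sufficiently small.*

*(a) There is a real interaction of order $K$ whose lowest $L$ levels are exact. Its dimensionless couplings $\mu\Lambda^{2i+2j+1}C_{ij}$ stay bounded. For each $n\ge L$, in the large-cutoff limit,*

$$\Delta_n=\kappa_K\,\frac{\prod_{i<L}(x_n-x_i)}{\Phi'(x_n)}\;N^{1/2-L}\,[1+o(1)],\tag{20}$$

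*where $\kappa_K=1/(Lc_Lc_{L-1})$ for $K\le2$ and $\kappa_K=2/(c_Lc_{L-1})$ for $K\ge3$.*

*(b) Given any $L+1$ exact levels, there is a constant $c>0$ such that the spectrum of every interaction of order $K$ misses at least one of them by $cN^{1/2-L}$ or more.*

Since $N^{1/2-L}\propto(\Lambda b)^{-(2L-1)}$, the optimal exponent is $4K-3$ for $K\ge2$. At zero range, all $L$ input levels follow from $a_2$ alone.

*Proof of (a).* We seek $Q$ of degree at most $L$ that fits $x_0,\dots,x_{L-1}$. We add the side condition $q_L=0$ if $K\le2$, and $Q(1)=0$ if $K\ge3$.

The limiting system is nonsingular. Indeed, for a solution of the homogeneous system, $(z)_{L+1}M(z)$ is a polynomial of degree at most $L$ with $L$ half-integer zeros. The side condition either adds the zero $z=-L$ or lowers the degree, so $M=0$.

The fit therefore has a unique solution near the limit. By Eq. (19), it converges to a positive multiple of

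$$\bar Q=\begin{cases}\mathcal P_{L-1},&K\le2,\\ \mathcal P_{L-1}-\mathcal P_L,&K\ge3.\end{cases}\tag{21}$$

For $K=1$ we have $m_0q_1\to\frac14$. For $K=2$ we have $\bar Q\propto3+2t+3t^2$. Both satisfy Eq. (13). For $K\ge3$, Appendix C verifies the realization criterion. So a real interaction of order $K$ generates $Q$.

The eigenvalues of $A$ are the zeros of $u_{K+1}$, which converge. Hence $V=A-J$ stays bounded, and so do the dimensionless couplings.

Moreover, $Q>0$ on $[0,1)$. By Eq. (11), $H$ then has exactly one eigenvalue with $x<0$ and exactly one in each $(n-1,n)$ for $n<N$. The last eigenvalue lies in $(N-1,N]$. There are thus no spurious states, and the levels carry the same labels as the exact ones.

Finally, $\mathcal E$ vanishes at the $L$ fitted points. For bounded $x$, Eq. (16) therefore gives

$$\mathcal E(x/N)=N^{-L}\prod_{i<L}(x-x_i)\left[-M(\tfrac12-L)+o(1)\right].$$

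Inserting this in Eq. (15) and expanding $\Phi$ about its simple zero $x_n$ yields Eq. (20), with $\kappa_K=-M(\frac12-L)/q_0$. For $\bar Q$, Eq. (19) gives $-M(\frac12-L)=1/(Lc_L)$. Its constant term is $c_{L-1}$ for $K\le2$ and $c_{L-1}/(2L)$ for $K\ge3$. This proves (a).

*Proof of (b).* Suppose the claim fails. Then, along some sequence approaching the large-cutoff limit, there are interactions with $L+1$ eigenvalues $\tilde x_i$ within $o(N^{1/2-L})$ of the chosen levels.

Let $I(t)$ be the polynomial of degree at most $L$ that takes the value $N^{-1/2}\Phi(\tilde x_i)=o(N^{-L})$ at $t=\tilde x_i/N$. These points are separated by distances of order $1/N$. Lagrange's interpolation formula therefore shows that all coefficients of $I$ tend to zero.

By Eq. (15), $U-Q(\mathcal R_N+I)$ vanishes at all $L+1$ points, and $\mathcal R_N+I\to\mathcal R$. Since $\deg Q\le L$, the coefficients $q_0,\dots,q_L$ obey a square linear system. This system converges to Eq. (17) with $h=L+1$, whose matrix is a nonsingular Cauchy matrix.

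It follows that $Q\to\mathcal P_L/M_L(\frac12)$, whose leading coefficient is positive. This contradicts $q_L\le0$ in Eq. (12). No assumption on the size of the couplings was needed. ∎

### B. Unitarity limit

At unitarity, $x_n=n-\frac12$ and

$$\Phi=\frac{\tan\pi y}{\pi\gamma(y)},\qquad y=x+\tfrac12,\qquad\gamma(y)=\frac{\Gamma(y+\frac12)}{\pi^2\,\Gamma(y+1)} .\tag{22}$$

Equation (20) becomes

$$\Delta_n\simeq\kappa_K\,\frac{\Gamma(n+\frac12)}{\pi^2\,(n-L)!}\,N^{1/2-L}.$$

The linear fit can also be solved at finite $N\ge L$. The divided differences of Eq. (11) at the levels involve the sums

$$\sum_{n=0}^N\frac{\Gamma(n+\frac12-k)}{n!}\,\frac{\binom nj}{\binom Nj}=\frac{\Gamma(N+\frac32-k)}{N!\,(j+\frac12-k)},$$

which follow from the telescoping identity $\sum_{i\le m}\Gamma(i+z)/i!=\Gamma(m+z+1)/(z\,m!)$. They reproduce Eq. (17) exactly, up to a factor in each row. If $q_j^\infty$ are the limiting coefficients, then

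$$Q(n/N)=\frac{\sqrt N\,N!}{\Gamma(N+\frac32)}\sum_jq_j^\infty\,\frac{\binom nj}{\binom Nj}.\tag{23}$$

The first gain over one tuned operator per order occurs with six derivatives. There,

$$\bar Q\propto7+5t+6t^2+10t^3+35t^4-63t^5 .$$

Five levels are fitted, and the others converge as $\Lambda^{-9}$.

We can also revisit the NLO comparison of Ref. [2]. For the second excited state, Appendix A and Eq. (20) give

$$\Delta_2^{\rm pert}\simeq\frac{3(2\ln2-1)}{4\pi^3N},\qquad\Delta_2^{\rm diag}\simeq\frac{2}{(\pi N)^{3/2}} .\tag{24}$$

The perturbative coefficient is small, and these leading terms cross only near $N\approx1500$. This is consistent with the advantage of perturbation theory seen in Ref. [2] at $N=15$. For large enough $N$, the ordering reverses.

### C. Interaction with finite range

For $R>0$, choose $\Lambda$ to be a small fixed multiple of $1/R$. As $R/b\to0$, Result 2 gives errors $O((R/b)^{4K-3})$ for $K\ge2$, compared with $O((R/b)^{K+1})$ from Result 1.

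With exact diagonalization, the Wigner bound limits $r_2\Lambda$ [12]. Our formalism determines this bound at every order.

Remove the trap and multiply Eq. (4) by a regulator $F(p')F(p)$. Section II B applies with $s=p^2/\Lambda^2$, $t=k^2/\Lambda^2$ and $d\sigma=F^2s^{1/2}ds$. Write $G(t+i0)=\mathcal R(t)+i\pi\sqrt t\,F^2$. Since $\delta_0=-\arg D$,

$$k\cot\delta_0=\frac{\Lambda}{\pi F^2}\,(W-\mathcal R),\qquad W=U/Q .\tag{25}$$

For a sharp cutoff, $\sigma$ and $\mathcal R$ are the limits of Sec. II C. The interaction built from Eq. (21) then gives $k\cot\delta_0=(\kappa_K/\pi)\,k^{2L}/\Lambda^{2L-1}+\dots$, so the improved rate also holds in free space.

**Result 3.** *Fix $a_2\ne0$. As $\Lambda\to\infty$, the supremum of $r_2\Lambda$ over interactions of order $K$ tends to*

$$4\left[\frac{\Gamma(K+1)}{\Gamma(K+\frac12)}\right]^2\ \ \text{for }F=\theta(\Lambda-p),\qquad 4\sqrt2\,\frac{\Gamma(K+1)}{\Gamma(K+\frac12)}\ \ \text{for }F=e^{-p^2/\Lambda^2}.\tag{26}$$

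Beck, Bazak and Barnea [9] obtained these values as lower bounds up to $K=10$ and $K=9$, respectively, and conjectured them for all $K$.

*Proof.* By Eq. (25), $W(0)=G(0)-\pi/(\Lambda a_2)$ and

$$r_2\Lambda=\frac2\pi\left[W'(0)-\mathcal R'(0)\right]+O\!\left(\frac1{\Lambda a_2}\right).$$

Put $y_j=We_j+f_j=u_j/Q$. Summing the recurrence as in the Christoffel–Darboux formula gives

$$\beta_K(y_{K+1}'y_K-y_K'y_{K+1})=\sum_{j\le K}y_j^2-W'.$$

Let $\mathbf a=(A_{0K},\dots,A_{K-1,K})$. We also have

$$\beta_Ky_{K+1}/y_K=1/m=t-A_{KK}-\mathbf a^\dagger(t-A')^{-1}\mathbf a .$$

Differentiating this and comparing, we find

$$W'=\sum_{j<K}y_j^2-y_K^2\,\|(t-A')^{-1}\mathbf a\|^2\ \le\ \sum_{j<K}y_j^2 .\tag{27}$$

As $\Lambda\to\infty$, $y_j(0)\to\int e_j\,d\sigma/s$. We evaluate this for each regulator.

- For the sharp cutoff, $e_j=\sqrt{2j+3/2}\,P_{2j+1}(\sqrt s)/\sqrt s$, with $P_l$ a Legendre polynomial. Since $\int_0^1P_{2j+1}(p)\,dp/p=(-1)^j/[(2j+1)c_j]$, we get $y_j(0)^2\to2(c_{j+1}^{-2}-c_j^{-2})$. Here $\mathcal R'(0)=-2$.
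- For the Gaussian, $e_j=\pm2^{3/4}w_j^{-1/2}L_j^{(1/2)}(2s)$. Since $\int_0^\infty z^{-1/2}e^{-z}L_j^{(1/2)}(z)\,dz=\sqrt\pi$, we get $y_j(0)^2\to2\sqrt{2\pi}\,(c_{j+1}^{-1}-c_j^{-1})$. Here $\mathcal R'(0)=-2\sqrt{2\pi}$.

Both sums telescope, which gives Eq. (26) as an upper bound.

For $K=0$, Eq. (27) is an equality. For $K\ge1$, fixing $a_2$ amounts to requiring $\mathbf a^\dagger A'^{-1}\mathbf a=\tau$, where $\tau=-\beta_{K-1}y_{K-1}(0)/y_K(0)$ is finite and nonzero at large $\Lambda$.

Take $V_{00}=\Theta\operatorname{sgn}\tau$, $V_{i,K-i}=\Theta$ for $0<i<K$, and $V_{0K}=V_{K0}=\chi\sqrt\Theta$, with all other entries zero. As $\Theta\to\infty$, $A'^{-1}=O(1/\Theta)$ and $\mathbf a^\dagger A'^{-1}\mathbf a\to\chi^2\operatorname{sgn}\tau$. We can therefore tune $\chi$ near $\sqrt{|\tau|}$ to obtain $a_2$ exactly. Since $\|A'^{-1}\mathbf a\|\to0$, the bound is approached. ∎

## IV. CONCLUSIONS AND OUTLOOK

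We have found the exact power of the truncation error for two trapped particles at every order in the derivative expansion. Perturbation theory gains one power of $\Lambda$ per order. Exact diagonalization can gain four powers per order beyond $K=2$, and Hermiticity forbids more. The couplings are real and bounded, and they follow from a linear fit and finite-dimensional algebra.

These statements are asymptotic. We have not determined how large $N$ must be at a given order, and Eq. (24) shows that a better power need not give a smaller error in a small space.

Our results also concern only two-body levels. In larger systems, operators that vanish on shell act together with few-body forces. How much of the gain survives there is a natural next question.

## APPENDIX A: PERTURBATION THEORY TO ALL ORDERS

*The level condition.* Write $v=\sum_k\lambda^kv_k$, where $v_0\ne0$ is a constant and $v_k$ has total degree at most $k$. Insert $\psi(s)=(s-t)^{-1}+z(s,t)$ in Eq. (5). This is an eigenfunction if $G(t)=W(t)$ and

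$$1+(s-t)z(s,t)+v(s,t)W(t)+\int\left[\frac{v(s,s')-v(s,t)}{s'-t}+v(s,s')z(s',t)\right]d\sigma(s')=0 .$$

We solve this as an identity in $s$ and $t$, order by order in $\lambda$, starting from $z_0=0$ and $W_0=-1/v_0$. At order $k$ it reads

$$(s-t)z_k+v_0\left[W_k(t)+\int z_k(s',t)\,d\sigma(s')\right]+Y_k(s,t)=0 .$$

If $\deg W_j\le j$ and $\deg z_j<j$ for $j<k$, the known polynomial $Y_k$ has total degree at most $k$. The solution is

$$z_k=-\frac{Y_k(s,t)-Y_k(t,t)}{s-t},\qquad W_k=-\frac{Y_k(t,t)}{v_0}-\int z_k\,d\sigma ,$$

and it obeys the same degree bounds.

A term $\tilde v$ of degree $j$ in $v_k$ adds $\tilde v(t,t)/v_0^2$ to $W_k$, plus terms of degree below $j$. The couplings of $(p^2+p'^2)^j$, $j\le k$, therefore parametrize all polynomials $W_k$ of degree at most $k$ one-to-one, whatever other operators are present. This proves the redundancy statement in Result 1.

By Eq. (6) and the LO fit, the condition $G=W$ becomes

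$$\Phi(x)+\rho(x)=\sum_{k\ge1}\lambda^kZ_k(x).\tag{A1}$$

Here $Z_k$ is an arbitrary polynomial of degree at most $k$, and $\rho(x)=\sqrt N[\mathcal R_N(x/N)-\mathcal R_N(x_0/N)]$.

Equations (1) and (7) give $|\rho|\le C\epsilon(1+|x|)$ on a disk $|x|\le c/\epsilon^2$. By Cauchy's estimates, on bounded sets $\rho$ differs from a polynomial of degree $K$ by $O(\epsilon^{2K+1})$.

*The error.* Assume inductively that $Z_k=O(\epsilon^k)$ for $1\le k\le K$. Cut the sum in Eq. (A1) at $K$, and let $X_n(\lambda)$ be the root near $x_n$. It is analytic and bounded for $|\lambda|\le c/\epsilon$, so its Taylor coefficients are $X_n^{(k)}=O(\epsilon^k)$.

With $Z=\sum_{k\le K}Z_k-\rho$, the error after summing through order $K$ is

$$\Delta_n=\frac{Z(x_n)}{\Phi'(x_n)}\,[1+O(\epsilon)]-X_n^{(K+1)}+O(\epsilon^{K+2}).\tag{A2}$$

Since $\Delta_n=0$ for $n\le K$, we have $Z=O(\epsilon^{K+1})$ at $K+1$ points. By interpolation, the same holds on bounded sets. Hence $\Delta_n=O(\epsilon^{K+1})$ for every $n$.

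The next fit requires, for $n\le K+1$,

$$\frac{Z_{K+1}}{\Phi'+\rho'}\bigg|_{x=X_n(0)}=-\Delta_n-X_n^{(K+1)} .$$

This determines $Z_{K+1}$ uniquely and gives $Z_{K+1}=O(\epsilon^{K+1})$, which closes the induction.

*Sharpness.* At unitarity, $\rho=-2\epsilon y+O(\epsilon^3)$ with $y=x+\frac12$. This settles $K=0$.

For $K\ge1$, any sequence of cutoffs has a subsequence along which $\epsilon^{-k}Z_k$ and $\epsilon^{-K-1}Z$ converge to polynomials $\hat Z_k$ and $\hat Z$, with $\hat Z_1=-2y$. Rescale $\lambda\to\lambda/\epsilon$ and use Eq. (22). The limit of Eq. (A1) is

$$y=n+\vartheta(y,\lambda),\qquad\vartheta=\frac1\pi\arctan\Big[\pi\gamma(y)\sum_{k=1}^K\lambda^k\hat Z_k(y)\Big].$$

Lagrange inversion and Eq. (A2) give $\epsilon^{-K-1}\Delta_n\to\varphi(n)$, where

$$\varphi(y)=\gamma\hat Z-[\lambda^{K+1}]\sum_{i=1}^{K+1}\frac1{i!}\,\partial_y^{\,i-1}\vartheta^i$$

and $[\lambda^{K+1}]$ extracts a Taylor coefficient.

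The function $\gamma$ has a simple pole at $y=-\frac12$. There, the term $i=K+1$ has a pole of order exactly $2K+1$, while every other term has a pole of order at most $2K$. So $\varphi\not\equiv0$.

On $\operatorname{Re}y\ge0$, $\varphi$ is analytic and polynomially bounded. By Carlson's theorem, such a function cannot vanish at all non-negative integers unless it is identically zero. This completes the proof of Result 1.

For $K=1$, the conditions $\varphi(0)=\varphi(1)=0$ give $\varphi=4h(y)[h'(1)-h'(y)]$, with $h=y\gamma$. Its value at $y=2$ is the perturbative coefficient in Eq. (24).

## APPENDIX B: CONSTRUCTION OF THE POTENTIAL

We prove the realization criterion. The plan is to build a matrix $A$ that satisfies Eq. (10), and then to find a basis in which $A-J$ has order $K$.

From $u_j=De_j+Qg_j$ at large $t$, every $u_j$ has a positive leading coefficient. Its degree is $2K-2-j$ for $j<K$, and $u_j/e_j\to1$ for $j\ge K$. In particular, $u_j$ has the sign $(-1)^j$ at $-\infty$.

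Fix $1\le j\le K+1$. Let $\xi_1<\dots<\xi_j$ be the zeros of $e_j$, and put $\xi_0=-\infty$. At each zero, the Wronskian and condition (i) give $\beta_{j-1}e_{j-1}u_j=Q>0$. So $u_j(\xi_i)$ has the sign $(-1)^{j-i}$, and

$$\text{each interval }(\xi_{i-1},\xi_i)\text{ contains an odd number of zeros of }u_j,\tag{B1}$$

counted with multiplicity.

*Step 1: a matrix with the right spectral data.* For $j=K+1$, each interval contains one simple zero $\lambda_i$ of $u_{K+1}$, and there are no other zeros. At $\lambda_i$ we have $-\beta_Ke_{K+1}u_K=Q>0$. Hence $u_K$ and $u_{K+1}'$ both have the sign $(-1)^{K+1-i}$ there, and

$$\frac{u_K}{\beta_Ku_{K+1}}=\sum_{i=1}^{K+1}\frac{\eta_i^2}{t-\lambda_i},\qquad\eta_i>0 .$$

Set $A=\operatorname{diag}(\lambda_i)$. By the recurrence, the reciprocal of the left side is $t-\alpha_K+O(1/t)$. Thus $\eta$ is a unit vector and $\eta\cdot A\eta=\alpha_K$.

*Step 2: comparison with the noninteracting block.* Let $B$ be the block $d\le i,j\le K$ of $J$, with basis vectors $\zeta_d,\dots,\zeta_K$. Note that $2\le d<K$. Put $F=u_{d-1}$, and define the polynomial vectors

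$$\mathbf X(t)=\beta_Ku_{K+1}(t)\,(t-A)^{-1}\eta,\qquad\mathbf Y(t)=\sum_{j=d}^Ku_j(t)\,\zeta_j .$$

They satisfy $\eta\cdot\mathbf X=\zeta_K\cdot\mathbf Y=u_K$ and

$$(t-A)\mathbf X=\beta_Ku_{K+1}\,\eta,\qquad(t-B)\mathbf Y=\beta_Ku_{K+1}\,\zeta_K+\beta_{d-1}F\,\zeta_d .$$

It follows that $\eta\cdot A\mathbf X=\zeta_K\cdot B\mathbf Y$. It also follows that, for $k=0,1$ and up to a multiple of $F(t)$,

$$B^k\mathbf Y(t)\cdot\mathbf Y(t')-A^k\mathbf X(t)\cdot\mathbf X(t')=t^k\beta_{d-1}\,\frac{F(t)u_d(t')-u_d(t)F(t')}{t-t'} .\tag{B2}$$

For a real polynomial $h$, define the real vector

$$\mathbf X_h=\oint\frac{dt}{2\pi i}\,\frac{h(t)\,\mathbf X(t)}{F(t)},$$

and define $\mathbf Y_h$ likewise. The contour encloses all zeros of $F$, so multiples of $F$ do not contribute. Integrate Eq. (B2) first in $t$, on a contour that encloses $t'$, and then in $t'$. The result is

$$B^k\mathbf Y_h\cdot\mathbf Y_{\tilde h}-A^k\mathbf X_h\cdot\mathbf X_{\tilde h}=\beta_{d-1}\oint\frac{dt}{2\pi i}\,\frac{t^k\,h\,\tilde h\,u_d}{F},\qquad k=0,1.\tag{B3}$$

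*Step 3: a space on which Eq. (B3) vanishes.* Apply (B1) with $j=d-1$. By condition (ii), its intervals contain all real zeros of $F$.

Factor $F=F_1\cdots F_{d-1}$, where $F_i$ carries the zeros in the $i$th interval and $F_1$ also carries all non-real zeros. The factors are real and coprime, with odd degrees $2k_i+1$. Since $\deg F=2K-1-d$,

$$\sum_ik_i=K-d .$$

Put $\hat F_i=F/F_i$. The polynomial $u_d\hat F_i$ has two properties.

- It shares no zero with $F_i$. A common zero of $u_{d-1}$ and $u_d$ would be a common zero of $u_K$ and $u_{K+1}$, which Step 1 excludes.
- It has the same sign at all real zeros of $F_i$. At those points $\beta_{d-1}e_{d-1}u_d=Q>0$, and neither $e_{d-1}$ nor $\hat F_i$ vanishes in the $i$th interval.

We can therefore choose local branches of $(\pm u_d\hat F_i)^{-1/2}$ at the zeros of $F_i$, symmetrically under complex conjugation. Hermite interpolation of these branches gives a real polynomial $r_i$ with

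$$r_i^2\,u_d\,\hat F_i\equiv\pm1\pmod{F_i}.$$

Let $\mathcal H$ be the span of the polynomials $t^lr_i\hat F_i$ with $0\le l<k_i$. Reducing modulo each $F_i$ shows that they are linearly independent modulo $F$. So $\dim\mathcal H=K-d$.

The integral in Eq. (B3) vanishes on $\mathcal H$. For two generators with different $i$, the integrand is a polynomial. For equal $i$, it is a polynomial plus $\pm t^l/F_i$ with $l\le2k_i-1$. The latter term decays at least as $t^{-2}$, so it also integrates to zero.

*Step 4: an isometry.* For real $c$ and $h\in\mathcal H$, define

$$T:\ c\,\zeta_K+\mathbf Y_h\ \longmapsto\ c\,\eta+\mathbf X_h .$$

By Steps 1–3, $T$ preserves scalar products and carries the quadratic form of $B$ into that of $A$.

We check that its domain is the whole $(K+1-d)$-dimensional space on which $B$ acts. Suppose $c\zeta_K+\mathbf Y_h=0$. Then also $c\eta+\mathbf X_h=0$. The functional $P\mapsto\oint hP\,dt/F$ therefore annihilates two families of polynomials:

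- $u_d,\dots,u_{K-1}$, whose degrees are $2K-2-d,\dots,K-1$;
- $\mathbf n\cdot\mathbf X$ for $\mathbf n\perp\eta$, which are all the polynomials of degree below $K$.

Together these span all polynomials of degree below $\deg F$. Hence $F$ divides $h$, so $h=0$ and $c=0$. The domain thus has full dimension.

*Step 5: the basis.* Put $\mathbf n_j=T\zeta_j$ for $d\le j\le K$. These vectors are orthonormal, $\mathbf n_K=\eta$, and $\mathbf n_i\cdot A\mathbf n_j=J_{ij}$.

Project $A\mathbf n_K,A\mathbf n_{K-1},\dots,A\mathbf n_d$ on their orthogonal complement. The Gram–Schmidt procedure gives an orthonormal basis $\mathbf n_0,\dots,\mathbf n_{d-1}$ of the complement such that the projection of $A\mathbf n_j$ involves only the $\mathbf n_i$ with $i\le K-j$.

Now take $i\le j$ with $i+j>K$, so that $j\ge d$. If $i\ge d$, then $A_{ij}=J_{ij}$ by construction. If $i<d$, then $A_{ij}=0$. In that case $J_{ij}=0$ too, because the only nonzero entry with $i<d\le j$ is $J_{d-1,d}$, and $2d-1\le K$.

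So in this basis $V=A-J$ is a real interaction of order $K$. By Step 1, Eq. (10) returns the given $u_K$ and $u_{K+1}$, and hence the given $Q$. ∎

## APPENDIX C: SIGN CONDITIONS

Let $K\ge3$, so that $L=2K-1$. We verify conditions (i) and (ii) for the fitted polynomial.

By Eq. (18), $\bar Q=(1-t)S$, with

$$S(t)=\frac1\pi\int_0^\pi\sin^2\theta\,(\cos^2\theta+t\sin^2\theta)^{L-1}\,d\theta .$$

Since $L-1$ is even, $S$ is positive on the real line and has a positive leading coefficient. Both properties survive small changes of its coefficients. The fitted $Q$ vanishes at $t=1$ exactly, so near the limit it is positive for all $t<1$ and has $q_L<0$. The zeros of $e_{K+1}$ lie in $(0,1)$, which proves (i).

Condition (ii) is stable in the same way, because $u_{d-1}$ has fixed degree and a positive leading coefficient. It therefore suffices to prove it in the limit, where $d\sigma=s^{1/2}ds$ on $[0,1]$. Put $j=d-1$, and let $\xi$ be the largest zero of $e_j$.

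At $t=\xi$, the Wronskian gives $u_j>0$. For $t>1$ we have $D>0$, $Q<0$ and

$$g_j(t)=\frac1{e_j(t)}\int\frac{e_j(s)^2}{s-t}\,d\sigma(s)<0 .$$

So $u_j=De_j+Qg_j>0$ there.

It remains to treat $\xi<t\le1$. By Eq. (16), $u_j/e_j$ is a positive multiple of

$$\Psi=\bar{\mathcal E}+\bar Q\left(\mathcal R+\frac{f_j}{e_j}\right),\qquad\bar{\mathcal E}(t)=-\sum_{k\ge L}\bar M(\tfrac12-k)\,t^k,$$

where

$$\bar M(z)=M_{L-1}(z)-M_L(z)=\frac{(z+\frac12)_{L-1}}{2\,(z)_{L+1}}=\frac{\Omega(z+1)-\Omega(z)}{L},\qquad\Omega(z)=\frac{(z-\frac12)_L}{(z)_L}.$$

The sum at $t=1$ telescopes to $\bar{\mathcal E}(1)=1/L$. Since $\bar Q\mathcal R\to0$ there, $\Psi(1)=1/L>0$.

The coefficient of $t^L$ in $\bar{\mathcal E}$ is positive, and all later coefficients are negative. Hence, on $[0,1]$,

$$\bar{\mathcal E}(t)\ \ge\ \frac{t^L}L\ \ge\ \frac1L-(1-t).\tag{C1}$$

The ratio $f_j/e_j$ is a sum of simple poles with positive residues, so it decreases for $t>\xi$. We have $e_j\propto P_l(\sqrt s)/\sqrt s$ with $l=2d-1$, and therefore

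$$\frac{f_j(1)}{e_j(1)}=\int_{-1}^1\frac{p-P_l(p)}{1-p}\,dp=2H_l-2,\qquad H_l=\sum_{i=1}^l\frac1i .$$

Set $t=\tanh^2y$. Equation (14) gives $\mathcal R\ge2-2y$, so

$$\mathcal R+f_j/e_j\ge2(H_l-y).$$

If $y\le H_l$, then $\Psi\ge t^L/L>0$. If $y>H_l$, we use Eq. (C1), together with $S\le\frac12$ on $[0,1]$ and $1-t\le4e^{-2y}$, to obtain

$$\Psi\ \ge\ \frac1L-4e^{-2y}(1+y-H_l)\ \ge\ \frac1L-4e^{-2H_l}.$$

The ratio $e^{H_l}/(l+1)$ increases with $l$ and exceeds $3/2$ at $l=3$. Thus $e^{H_l}>3d$. Since $L\le4d-1$ and $d\ge2$,

$$\Psi>\frac1{4d-1}-\frac4{9d^2}>0 .$$

This proves (ii). ∎
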